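\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathtt{M}}
\newcommand{\ME}{\mathtt{ME}}
\newcommand{\MEQ}{\mathtt{ME}^{Q}}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\Pos}{\mathtt{Pos}}
\newcommand{\Con}{\mathtt{Con}}
\newcommand{\Univ}{\mathtt{Univ}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\nada}{\varnothing}
\renewcommand{\phi}{\varphi}

\title{The Cost of Preservation in Monadic Predicate Logic\\ with Cardinality Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carreiro, Facchini, Venema and Zanasi characterised the sentences of monadic predicate logic with the infinity quantifier that are (1) monotone, (2) continuous, (3) preserved under submodels, or (4) invariant under quotients. They gave effective translations into four syntactic fragments, by way of normal forms of doubly exponential size.

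We give translations of singly exponential size for the first three properties and of quadratic size for the fourth, and we prove that the exponential is unavoidable. For monotonicity and continuity in the presence of equality, the optimal size is $2^{\Theta(n)}$. The results cover monadic logic with and without equality, and every extension of the former by finitely many quantifiers `there are at least $\kappa$', with $\kappa$ infinite. Deciding any of the four properties is coNEXPTIME-complete, except that quotient invariance is automatic without equality.
\end{abstract}

\section{Introduction}

A preservation theorem says that a sentence with a certain semantic property can be rewritten in a certain syntactic shape. It does not say how long the new sentence must be. For the {\L}o\'s--Tarski theorem in full first-order logic there is no elementary bound~\cite{DGKS}. This paper studies the question for monadic logic.

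Write $\M$ and $\ME$ for monadic first-order logic without and with equality, and $\ME^\infty$ for the extension of $\ME$ by `there are infinitely many'. Carreiro, Facchini, Venema and Zanasi~\cite{CFVZ} proved four effective preservation theorems for these logics and deduced that the four properties are decidable. Their results underlie an automata-theoretic analysis of weak monadic second-order logic~\cite{weak}. Each of their translations first computes a normal form that lists classes of models, and then acts on one disjunct at a time. Even a valid $\M$-sentence in $m$ predicates has $2^{2^m}$ disjuncts in this form.

We remove one exponential from three of the translations and both from the fourth, and show that the remaining exponentials are necessary. We work with the larger family of logics $\MEQ$, where $Q$ is a finite set of infinite cardinals and each $\kappa\in Q$ contributes a quantifier `there are at least $\kappa$'. Thus $\ME=\ME^{\nada}$ and $\ME^\infty=\ME^{\{\omega\}}$.

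\subsection*{Main result and proof outline}

Let $n$ be the size of the input sentence plus the number of predicates.

\begin{theorem}\label{t:main}
Let $\LL$ be $\M$ or $\MEQ$, and let $\mathfrak P$ be a property in Table~\ref{tab}.
\begin{enumerate}
\item There is a translation $\phi\mapsto\phi^{\s p}$ from $\LL$ into the corresponding fragment such that $\phi\equiv\phi^{\s p}$ iff $\phi$ has $\mathfrak P$. Its size obeys the upper bound in the table, and it is computable in time polynomial in that bound.
\item For each of the first three properties there are sentences of $\LL$ with the property all of whose equivalents in the fragment have size $2^{\Omega(n)}$.
\item Deciding $\mathfrak P$ is coNEXPTIME-complete, except for invariance under quotients in $\M$, which always holds.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
$\mathfrak P$ & Fragment & $\LL=\M$ & $\LL=\MEQ$ & Theorem\\ \hline\hline
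Monotonicity & $\Pos_B(\LL)$ & $2^{\Omega(n)}$, $2^{O(n^2)}$ & $2^{\Theta(n)}$ & \ref{t:mono}\\ \hline
Continuity & $\Con_B(\LL)$ & $2^{\Omega(n)}$, $2^{O(n^2)}$ & $2^{\Theta(n)}$ & \ref{t:cont}\\ \hline
Pres.\ under submodels & $\Univ(\LL)$ & $2^{\Theta(n)}$ & $2^{\Omega(n)}$, $2^{O(n^2)}$ & \ref{t:univ}\\ \hline
Inv.\ under quotients & $\M$ & -- & $O(n^2)$ & \ref{t:quot}\\ \hline
\end{tabular}
\caption{Worst-case size of the translated sentence.}\label{tab}
\end{table}

In three entries we determine the exponent only between $n$ and $n^2$. For submodels, Proposition~\ref{p:clique} gives complexity-theoretic evidence that $n^2$ is correct. The other two gaps are left open.

The upper bounds come from letting the translated sentence \emph{guess} a disjunct of the normal form and check it. With equality, a guessed bit can be stored as the truth value of $u\approx v$. A positive sentence without equality has no such storage: if it uses one predicate for `true' and another for `false', an element satisfying both gives both answers. Our main tool, Proposition~\ref{p:elim}, arranges the guess so that it is sound unless a single element satisfies \emph{all} the predicates used. That exceptional case is then settled by two-element models. For the lower bounds with equality, counting witnesses does not suffice for monotonicity and continuity, and we use communication complexity.

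\subsection*{Earlier work}

The properties and fragments are those of~\cite{CFVZ}, extended to $\MEQ$ in the evident way. Our comparisons are with the 2018 preprint. It leaves the effective continuity theorem for $\ME$ as a conjecture; the journal version states its results for all three logics, so we claim no novelty for effectiveness in that case. We know of no earlier singly exponential translations or exact complexity bounds for these problems.

Several ingredients are borrowed. Describing a model by truncated type counts is classical (see~\cite{Most} and~\cite[Section 3]{CFVZ}). Recolouring a model to shrink its valuation comes from~\cite{CFVZ}, and replacing a predicate by a list of variables from the proof given there of van Benthem's continuity theorem~\cite{vB}. Simulating bits by equality and the halving trick for reachability are standard~\cite{Sav,Sto}. An exponential dependence of the number of universal quantifiers on the vocabulary appears in~\cite{SAMKC}. Proposition~\ref{p:elim} extracts a genuine assignment from boundedly ambiguous local answers, and in this it resembles the gap theorem of Barto and Kozik~\cite{BK}.

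Monotone complexity has been applied to positive formulas in~\cite{AG,BC}. Our lower bound with equality uses the Karchmer--Wigderson game~\cite{KW} for the odd factor function~\cite{BGW}, with the reduction of Raz and Wigderson~\cite{RW}. What we add is a definition of that function by a monadic sentence of logarithmic size.

\section{Basics}

Let $A$ be a finite set of monadic predicates. A \emph{model} is a pair $\D=(D,V)$ with $V:A\to\wp(D)$; the domain may be empty. The \emph{type} of $d\in D$ is $\{a\mid d\in V(a)\}$. We write $|S|_\D$ for the number of elements of type $S$, and $\Sigma(\D)$ for the set of realised types.

\begin{definition}
Fix a finite set $Q$ of infinite cardinals. The formulas of $\MEQ$ are built from $\top$, $\bot$, $a(x)$, $\neg a(x)$, $x\approx y$, $x\not\approx y$ using $\wedge,\vee,\exists,\forall$, and $\exists^\kappa,\forall^\kappa$ for $\kappa\in Q$. Here $\exists^\kappa x.\phi$ means that at least $\kappa$ elements satisfy $\phi$, and $\forall^\kappa x.\phi$ that fewer than $\kappa$ elements refute it. The logic $\M$ omits $\approx,\not\approx,\exists^\kappa,\forall^\kappa$. In the empty model, a sentence beginning with $\exists$ or $\exists^\kappa$ is false, and one beginning with $\forall$ or $\forall^\kappa$ is true.
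\end{definition}

We write $\neg\phi$ for the negation normal form of the negation of $\phi$, and treat $\to,\leftrightarrow$ as abbreviations. The \emph{size} $|\phi|$ is the number of nodes of the syntax tree. For an input sentence $\phi$ we put
\[
m:=|A|,\qquad n:=|\phi|+m,\qquad k:=\max(1,\text{quantifier rank of }\phi).
\]
The set $A$ is part of the input, as is the set $B\subseteq A$ where relevant. Implied constants may depend on $Q$.

\begin{definition}
Let $B\subseteq A$. A \emph{feature} is a literal $a(x)$ with $a\in A$, or $\neg a(x)$ with $a\in A\setminus B$. Let $\Lambda$ be the set of features and $\Lambda(S)$ the set of features true of type $S$. Put
\[
S\le_B T \text{ iff } \Lambda(S)\subseteq\Lambda(T),\qquad \tau^B_S(x):=\bigwedge\Lambda(S),\qquad \tau_S:=\tau_S^{\nada}.
\]
So $\tau^B_S(x)$ says that $S\le_B T$ for the type $T$ of $x$. A formula is \emph{$B$-free} if no predicate of $B$ occurs in it. Note that $\tau^B_S$ is $B$-free when $S\cap B=\nada$.
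\end{definition}

\section{Profiles}

In place of normal forms we use short formulas that compute the truth value of $\phi$ from a description of the model.

\subsection{Profiles for $\M$}

Identify a set $\Sigma$ of types with the truth assignment that makes the propositional variable $p_S$ true iff $S\in\Sigma$.

\begin{proposition}\label{p:thetaM}
From a sentence $\phi\in\M$ one can compute in time $2^{O(n)}$ a Boolean formula $\theta$ such that $\D\models\phi$ iff $\Sigma(\D)$ satisfies $\theta$.
\end{proposition}

\begin{proof}
Rename bound variables apart, and let $A_x$ be the set of predicates applied to $x$. Working from the outside in, replace $\exists x.\psi$ by
\[
\bigvee_{R\subseteq A_x}\Big(\big(\bigvee_{S\cap A_x=R}p_S\big)\wedge\psi_R\Big),
\]
where $\psi_R$ evaluates the literals in $x$ according to $R$. Treat $\forall$ dually. Since $\sum_x|A_x|\le n$, each node of $\phi$ is copied at most $2^n$ times, and each copy contributes $O(2^m)$ symbols.
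\end{proof}

For $\phi\in\M$ we accordingly write $\Sigma\models\phi$ when $\Sigma$ satisfies $\theta$.

\subsection{Profiles for $\MEQ$}

\begin{definition}
Let $K:=\{1,\dots,k\}\cup Q$ and $J:=\wp(A)\times\{1,\dots,k\}$. A \emph{profile} is a map $c:\wp(A)\to\{0\}\cup K$. The profile of $\D$ sends $S$ to the largest $t\in\{0\}\cup K$ with $t\le|S|_\D$. The \emph{skeleton} $\s{Sk}(c)$ is the finite model with domain $\{(S,i)\in J\mid i\le c(S)\}$ in which $(S,i)$ has type $S$. It has additional predicates $I_\kappa$ for $\kappa\in Q$, true at $(S,i)$ iff $\kappa\le c(S)$.
\end{definition}

A model with exactly $c(S)$ elements of each type $S$ has profile $c$. Define $\phi^\flat$, of size $O(n^2)$, by recursively replacing each subformula $\exists^\kappa x.\psi$, with free variables $\bar y$, by
\[
\exists x.\Big(I_\kappa(x)\wedge\bigwedge_{y\in\bar y}x\not\approx y\wedge\psi^\flat\Big),
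\]
and treating $\forall^\kappa$ dually.

\begin{proposition}\label{p:skel}
If $\D$ has profile $c$, then $\D\models\phi$ iff $\s{Sk}(c)\models\phi^\flat$.
\end{proposition}

\begin{proof}
The empty case is immediate. Otherwise, say that assignments into $\D$ and $\s{Sk}(c)$ \emph{match} if they give the free variables the same types and the same equalities. We show by induction that each subformula of $\phi$ agrees with its translation under matching assignments. Only quantifiers need attention.

A subformula beginning with a quantifier has fewer than $k$ free variables. Call their values \emph{old} and all other elements \emph{new}. The skeleton has $\min(k,|S|_\D)$ elements of type $S$, so it has a new element of type $S$ iff $\D$ does. Extending the assignments by corresponding old elements, or by new elements of the same type, gives matching assignments. This settles $\exists$ and $\forall$.

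It also shows that all new elements of a given type, in both models, agree on the body $\psi$ of the quantifier (read as $\psi^\flat$ in the skeleton). There are finitely many types and old elements. Hence at least $\kappa$ elements of $\D$ satisfy $\psi$ iff the new elements of some type $S$ with $c(S)\ge\kappa$ do. This settles $\exists^\kappa$, and dually $\forall^\kappa$.
\end{proof}

We \emph{code} a profile $c$ by making $p_{S,t}$ true iff $t\le c(S)$, for $t\in K$. The codes are exactly the solutions of
\[
\s{Prof}:=\bigwedge_{S}\ \bigwedge_{t<t'}(p_{S,t'}\to p_{S,t}).
\]

\begin{proposition}\label{p:thetaE}
From a sentence $\phi\in\MEQ$ one can compute in time $2^{O(n^2)}$ a Boolean formula $\theta$ such that $\D\models\phi$ iff the code of the profile of $\D$ satisfies $\theta$.
\end{proposition}

\begin{proof}
In $\phi^\flat$, expand $\exists x.\psi$ to $\bigvee_{(S,i)\in J}(p_{S,i}\wedge\psi[x:=(S,i)])$, and $\forall$ dually. Then $I_\kappa((S,i))$ becomes $p_{S,\kappa}$ and the other atoms become constants. The size is $O(n^2(k2^m)^k)$.
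\end{proof}

When a propositional variable $p$ occurs in an $\MEQ$-formula, it abbreviates $u_p\approx v_p$, for two individual variables reserved for it, and $\exists p$ abbreviates $\exists u_p\exists v_p$. Every assignment to these variables determines truth values for the $p$'s. In a model with at least two elements, all combinations of truth values arise.

\section{Monotonicity}

\begin{definition}
Write $U\le_B V$ if $U(b)\subseteq V(b)$ for $b\in B$ and $U(a)=V(a)$ for $a\notin B$. A sentence $\phi$ is \emph{monotone in $B$} if $(D,U)\models\phi$ and $U\le_BV$ imply $(D,V)\models\phi$. The fragment $\Pos_B(\LL)$ consists of the formulas of $\LL$ with no occurrence of $\neg b(x)$ for $b\in B$.
\end{definition}

\begin{theorem}\label{t:mono}
There is a translation $(-)^\oslash:\LL\to\Pos_B(\LL)$ such that $\phi\equiv\phi^\oslash$ iff $\phi$ is monotone in $B$. It is computable in time $2^{O(n^2)}$ for $\M$, and in time $2^{O(m)}n^{O(1)}$ for $\MEQ$. In both cases some monotone sentences require size $2^{\Omega(n)}$.
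\end{theorem}

In particular, the translation for $\MEQ$ takes polynomial time when $A$ is fixed.

All our connectives and quantifiers are monotone operations, so every sentence of $\Pos_B(\LL)$ is monotone in $B$. It remains to construct $\phi^\oslash$, to prove $\phi\equiv\phi^\oslash$ for monotone $\phi$, and to establish the lower bounds.

\subsection{Monotone fragment of $\M$}

A \emph{scheme} $\chi$ is built like an $\M$-sentence, except that propositional literals $p_i,\neg p_i$ ($1\le i\le N$) may also occur in it. For a truth assignment $w$, let $\chi(w)$ be the sentence obtained by evaluating these literals. The next proposition approximates `$\chi(w)$ for some $w$' without using equality.

\begin{proposition}\label{p:elim}
Let $\chi$ be a scheme and $F$ a set of at most $2^h$ literals of the form $a(x)$ or $\neg a(x)$. One can construct an $\M$-sentence $\s{Ex}_F[\chi]$, of size $O(|\chi|^hN^{2^h})$, such that in every non-empty model:
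\begin{enumerate}
\item if $\chi(w)$ holds for some $w$, and each member of $F$ is satisfied by some element, then $\s{Ex}_F[\chi]$ holds;
\item if $\s{Ex}_F[\chi]$ holds, then $\chi(w)$ holds for some $w$, or a single element satisfies all members of $F$.
\end{enumerate}
The sentence is an existential prefix followed by nested copies of $\chi$, substituted for propositional literals, with conjunctions of instances of members of $F$ innermost.
\end{proposition}

\begin{proof}
List $F$ as $(\lambda_s)_{s\in\{0,1\}^h}$, padding with $\top$. A \emph{query tree} is a map $t$ from the binary strings of length less than $h$ to $\{p_1,\dots,p_N\}$. For $s\in\{0,1\}^h$, its \emph{branch} $t[s]$ is the sequence of $h$ propositional literals whose $j$-th entry is the variable $t(s_1\cdots s_{j-1})$ if $s_j=1$, and its negation if $s_j=0$. Take a fresh individual variable $z_t$ for each of the at most $N^{2^h}$ trees.

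For sequences $\pi$ of at most $h$ propositional literals, define by downward recursion
\[
\gamma_\pi:=\begin{cases}
\bigwedge\{\lambda_s(z_t)\mid t[s]=\pi\} & \text{if $\pi$ has length $h$},\\
\chi\text{ with each propositional literal $q$ replaced by }\gamma_{\pi q} & \text{otherwise}.
\end{cases}
\]
Here $p_i$ and $\neg p_i$ are replaced independently, by $\gamma_{\pi p_i}$ and $\gamma_{\pi\neg p_i}$. Let $\s{Ex}_F[\chi]:=\exists\bar z.\gamma_\varepsilon$, where $\varepsilon$ is the empty sequence. A tree contributes at most one conjunct to each innermost formula, which gives the size bound. Since $\chi$ is in negation normal form, it is monotone in the truth values substituted for its propositional literals.

(1) Suppose $\chi(w)$ holds. Each tree $t$ has exactly one branch $t[s]$ all of whose literals are true under $w$. Assign to $z_t$ an element satisfying that $\lambda_s$. We claim that $\gamma_\pi$ holds whenever all literals of $\pi$ are true under $w$. For length $h$ this is the choice of $\bar z$. For shorter $\pi$, by induction $\gamma_{\pi q}$ holds for every $q$ true under $w$, so $\gamma_\pi$ follows from $\chi(w)$.

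(2) Fix values of $\bar z$ satisfying $\gamma_\varepsilon$, and suppose that no $\chi(w)$ holds. Let $\pi$ be shorter than $h$ with $\gamma_\pi$ true. Then for some $i$ both $\gamma_{\pi p_i}$ and $\gamma_{\pi\neg p_i}$ hold. Indeed, if not, let $w$ make $p_i$ true iff $\gamma_{\pi p_i}$ holds. Every $q$ for which $\gamma_{\pi q}$ holds is then true under $w$, so $\gamma_\pi$ yields $\chi(w)$, a contradiction.

Starting at the root and always querying such a $p_i$, we obtain a tree $t$ with $\gamma_{t[s]}$ true for every $s$. The value of $z_t$ therefore satisfies every $\lambda_s$.
\end{proof}

We shall use this with $N=2^m$, $|\chi|=2^{O(n)}$, and the least $h$ with $2^h>2m$. The size is then $2^{O(n\log n+m^2)}\le 2^{O(n^2)}$.

Write $\Sigma\preceq\Sigma'$ if each member of $\Sigma$ is $\le_B$ some member of $\Sigma'$, and each member of $\Sigma'$ is $\ge_B$ some member of $\Sigma$. If $\phi\in\M$ is monotone in $B$, then
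\begin{equation}\label{e:EM}
\Sigma\models\phi\text{ and }\Sigma\preceq\Sigma'\quad\text{imply}\quad\Sigma'\models\phi.
\end{equation}
To see this, compare the two valuations on $\{(S,S')\in\Sigma\times\Sigma'\mid S\le_BS'\}$ that read the type from the first and from the second coordinate.

\begin{proposition}\label{p:monoM}
From $\phi\in\M$ one can compute in time $2^{O(n^2)}$ a sentence $\phi^\oslash\in\Pos_B(\M)$ that is equivalent to $\phi$ if $\phi$ is monotone in $B$.
\end{proposition}

\begin{proof}
Let $\sigma_S(x):=\bigwedge_{\lambda\in\Lambda\setminus\Lambda(S)}\neg\lambda$, which says that the type of $x$ is $\le_BS$. With $\theta$ from Proposition~\ref{p:thetaM}, define the schemes
\begin{align*}
\chi^+&:=\theta\wedge\bigwedge_S(\neg p_S\vee\exists x.\tau^B_S(x))\wedge\forall x.\bigvee_S(p_S\wedge\tau^B_S(x)),\\
\chi^-&:=\neg\theta\wedge\bigwedge_S(\neg p_S\vee\exists x.\sigma_S(x))\wedge\forall x.\bigvee_S(p_S\wedge\sigma_S(x)).
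\end{align*}
For $F,C\subseteq\Lambda$ put
\[
\alpha_F:=\s{Ex}_F[\chi^+],\qquad \beta_C:=\neg\,\s{Ex}_{\{\neg\lambda\,\mid\,\lambda\in\Lambda\setminus C\}}[\chi^-].
\]
Both belong to $\Pos_B(\M)$, since in the second case the predicates of $B$ occur only negatively before the outer negation is applied.

Call a set of features \emph{contradictory} if it contains some $a(x)$ together with $\neg a(x)$. Call $(F,C)$ \emph{good} if $F$ or $C$ is contradictory, or if $C=\Lambda(S)$ and $F=\Lambda(T)$ for types $S,T$ with $\{S,T\}\models\phi$. Define
\[
\phi':=\bigvee_{F\subseteq\Lambda}\Big(\alpha_F\wedge\bigwedge_{C\,:\,(F,C)\text{ not good}}\beta_C\Big).
\]
There are at most $16^m$ pairs, so $\phi'$ can be computed within the time bound.

Assume that $\phi$ is monotone in $B$ and that $\D$ is non-empty. Now $\chi^+(\Sigma)$ says that $\Sigma\models\phi$ and $\Sigma\preceq\Sigma(\D)$, while $\chi^-(\Sigma)$ says that $\Sigma\not\models\phi$ and $\Sigma(\D)\preceq\Sigma$. By~\eqref{e:EM}, some $\chi^+(\Sigma)$ holds iff $\D\models\phi$, and some $\chi^-(\Sigma)$ holds iff $\D\not\models\phi$. We show that $\D\models\phi$ iff $\D\models\phi'$.

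\fbox{$\Rightarrow$} Let $F$ be the set of features satisfied somewhere in $\D$. By Proposition~\ref{p:elim}(1), $\alpha_F$ holds. Suppose that $\beta_C$ fails; we must show that $(F,C)$ is good. By Proposition~\ref{p:elim}(2), some element $d$ has all its features in $C$. So both $F$ and $C$ contain $a(x)$ or $\neg a(x)$, for each $a\notin B$. If neither set is contradictory, it follows that $F=\Lambda(T)$ and $C=\Lambda(S)$ for some types $S,T$. Every realised type is $\le_BT$, and both $S$ and $T$ are $\ge_B$ the type of $d$. Thus $\Sigma(\D)\preceq\{S,T\}$, and $\{S,T\}\models\phi$ by~\eqref{e:EM}.

\fbox{$\Leftarrow$} Suppose that the disjunct for $F$ holds but $\phi$ fails. By Proposition~\ref{p:elim}(2), some element $d$ has all the features in $F$. Let $C$ be the set of features common to all elements. By Proposition~\ref{p:elim}(1), $\beta_C$ fails, so $(F,C)$ is good. Neither set is contradictory, as $d$ satisfies both. Hence $C=\Lambda(S)$ and $F=\Lambda(T)$ with $\{S,T\}\models\phi$. Both $S$ and $T$ are $\le_B$ the type of $d$, and every realised type is $\ge_BS$. Thus $\{S,T\}\preceq\Sigma(\D)$, and $\D\models\phi$, a contradiction.

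Finally, let $\phi^\oslash$ be $\exists x.\top\wedge\phi'$, with the additional disjunct $\forall x.\bot$ if $\phi$ holds in the empty model.
\end{proof}

\subsection{Monotone fragment of $\MEQ$}

Take variables $y_{S,i}$ for $(S,i)\in J$, and define
\begin{align*}
\s{Wit}_B&:=\bigwedge_{(S,i)}(p_{S,i}\to\tau^B_S(y_{S,i}))\wedge\bigwedge_{(S,i)\ne(T,j)}(p_{S,i}\wedge p_{T,j}\to y_{S,i}\not\approx y_{T,j}),\\
\s{In}(x)&:=\bigvee_{(S,i)}(p_{S,i}\wedge x\approx y_{S,i}),\\
\s{Rest}&:=\forall x.\Big(\s{In}(x)\vee\bigvee_S(p_{S,k}\wedge\tau^B_S(x))\Big),\\
\s{Inf}_\kappa&:=\bigwedge_S(p_{S,\kappa}\to\exists^\kappa x.\tau^B_S(x))\wedge\forall^\kappa x.\bigvee_S(p_{S,\kappa}\wedge\tau^B_S(x)),\\
\s{Dom}&:=\s{Wit}_B\wedge\s{Rest}\wedge\bigwedge_{\kappa\in Q}\s{Inf}_\kappa.
\end{align*}

\begin{proposition}\label{p:dom}
Let $(D,V)$ be non-empty and let $\bar p$ code the profile $c$. Then $\exists\bar y.\s{Dom}$ holds iff $(D,U)$ has profile $c$ for some $U\le_BV$.
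\end{proposition}

\begin{proof}
\fbox{$\Leftarrow$} For $(S,i)\in\s{Sk}(c)$, choose the $y_{S,i}$ to be distinct elements of $U$-type $S$. Any other element has a $U$-type $S$ with $c(S)\ge k$, which gives $\s{Rest}$. For $\s{Inf}_\kappa$, note that the finitely many $U$-types with $c(S)<\kappa$ together have fewer than $\kappa$ elements.

\fbox{$\Rightarrow$} Call the elements satisfying $\s{In}$ \emph{named}. For each infinite $V$-type, split its unnamed elements into $2^m$ parts of equal cardinality, indexed by types. If $c(S)$ is infinite, then by $\s{Inf}_{c(S)}$ some $V$-type $T\ge_BS$ has at least $c(S)$ elements. Choose a set $X_S$ of size $c(S)$ in the part of $T$ indexed by $S$. These sets are pairwise disjoint.

Define $U$ as follows. For $(S,i)\in\s{Sk}(c)$, give $y_{S,i}$ the type $S$. Give the elements of $X_S$ the type $S$. Give each remaining element $d$ a type $S$ for which $c(S)$ is maximal subject to $\tau^B_S(d)$; by $\s{Rest}$ such a type exists and has $c(S)\ge k$. Then $U\le_BV$.

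A type with $c(S)<k$ receives exactly $c(S)$ elements, and every other type at least $c(S)$. Suppose $c(S)<\kappa\in Q$. An element receiving type $S$ is named, or lies in $X_S$, or satisfies no $\tau^B_T$ with $c(T)\ge\kappa$. Each of these three sets has fewer than $\kappa$ elements, the last by $\s{Inf}_\kappa$. So $(D,U)$ has profile $c$.
\end{proof}

\begin{proposition}\label{p:monoE}
From $\phi\in\MEQ$ one can compute in time $2^{O(m)}n^{O(1)}$ a sentence $\phi^\oslash\in\Pos_B(\MEQ)$ that is equivalent to $\phi$ if $\phi$ is monotone in $B$.
\end{proposition}

\begin{proof}
Obtain $\s{Val}$ from $\phi^\flat$ by relativising all quantifiers to $\s{In}$, and replacing $a(x)$ and $I_\kappa(x)$ respectively by
\[
\bigvee_{(S,i)\,:\,a\in S}(p_{S,i}\wedge x\approx y_{S,i})\quad\text{and}\quad\bigvee_{(S,i)}(p_{S,i}\wedge p_{S,\kappa}\wedge x\approx y_{S,i}).
\]
This formula contains no predicates. If $\bar p$ codes $c$ and $\s{Wit}_B$ holds, then $(S,i)\mapsto y_{S,i}$ is a bijection from $\s{Sk}(c)$ onto $\s{In}$. Hence $\s{Val}$ holds iff $\s{Sk}(c)\models\phi^\flat$.

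Let $\s{Small}$ be the disjunction of the sentences $\exists x.(\tau^B_S(x)\wedge\forall y.\,y\approx x)$ over all $S$ such that the one-element model of type $S$ satisfies $\phi$, together with $\forall x.\bot$ if the empty model satisfies $\phi$. Put
\[
\phi^\oslash:=\s{Small}\vee\exists\bar p\,\exists\bar y.(\s{Prof}\wedge\s{Dom}\wedge\s{Val}).
\]
This belongs to $\Pos_B(\MEQ)$ and is computable in time polynomial in $n$ and $|J|=k2^m$.

By Propositions~\ref{p:skel} and~\ref{p:dom}, if $(D,V)\models\phi^\oslash$ then $(D,U)\models\phi$ for some $U\le_BV$. So $\phi^\oslash$ implies $\phi$ when $\phi$ is monotone. Conversely, a model of $\phi$ with at most one element satisfies $\s{Small}$. A larger one satisfies the second disjunct, with $\bar p$ coding its own profile.
\end{proof}

\subsection{Lower bounds}

The following examples also serve for continuity, in Section~\ref{s:cont}.

\begin{proposition}\label{p:lowM}
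For each $\ell\ge1$ there is an $\M$-sentence $\delta_\ell$, with $n=O(\ell)$, that is monotone in $A$ and has no equivalent in $\Pos_A(\M)$ of size less than $2^\ell$.
\end{proposition}

\begin{proof}
Let $A=\{e,a_1,a'_1,\dots,a_\ell,a'_\ell\}$ and let $\delta_\ell$ be
\[
\forall x.e(x)\vee\Big(\exists x.e(x)\wedge\forall y_1\cdots y_\ell\,\exists x.\bigwedge_i\big((e(y_i)\wedge a_i(x))\vee(\neg e(y_i)\wedge a'_i(x))\big)\Big).
\]
For $w\in\{0,1\}^\ell$ put $S_w:=\{a_i\mid w_i=1\}\cup\{a'_i\mid w_i=0\}$. The sentence says that either all elements satisfy $e$, or some element does and every $S_w$ is contained in a realised type. This is monotone in $A$.

Let $\D$ have one element $d_w$ of type $S_w\cup\{e\}$ for each $w$, and one element $d_*$ of the empty type. Then $\D\models\delta_\ell$. For $X\subseteq D$, let $\D^X$ be obtained by erasing all predicates outside $X$. It refutes $\delta_\ell$ unless $X$ contains every $d_w$.

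We claim that if a formula $\psi\in\Pos_A(\M)$ holds in $\D$ under an assignment, then it holds in $\D^X$, under that assignment, for some $X$ with $|X|\le|\psi|$. For $a(x)$ take the value of $x$. For conjunctions take unions and use monotonicity. For $\vee$ and $\exists$ choose a true disjunct or a witness. For $\forall x.\psi'$ take the set that works for $\psi'$ with $x\mapsto d_*$. This suffices because $\psi'$ is positive and equality-free, so it stays true when $d_*$ is replaced by an element of larger type. The claim gives the bound.
\end{proof}

With equality, positive sentences can quantify over bits and the last argument breaks down. We use the following instead.

\begin{fact}[\cite{KS,Raz}]\label{f:disj}
Suppose Alice and Bob each hold a subset of $\{1,\dots,r\}$. Any protocol with public randomness that decides whether the sets are disjoint, with error at most $1/3$ on each input, exchanges $\Omega(r)$ bits in the worst case.
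\end{fact}

We shall need the $\M$-sentence
\[
\s{Full}_\ell:=\exists x.a_1(x)\wedge\exists x.\neg a_1(x)\wedge\forall y_1\cdots y_\ell\,\exists x.\bigwedge_{i\le\ell}(a_i(x)\leftrightarrow a_1(y_i)).
\]
It has size $O(\ell)$ and says that all $2^\ell$ combinations of $a_1,\dots,a_\ell$ are realised.

\begin{proposition}\label{p:lowE}
For each $\ell\ge3$ there is an $\ME$-sentence $\eta_\ell$, with $n=O(\ell)$, that has only finite models and is monotone in a single predicate $b$, such that every equivalent sentence in $\Pos_{\{b\}}(\MEQ)$ has size $\Omega(2^\ell/\ell)$.
\end{proposition}

\begin{proof}
\emph{The sentence.} Use predicates $a_1,\dots,a_{2\ell},b$. The $a_i$ give each element a \emph{position} $(u,v)\in\{0,1\}^\ell\times\{0,1\}^\ell$, and we call $u$ its \emph{row}. The sentence
\[
\s{Grid}:=\s{Full}_{2\ell}\wedge\forall x\forall y.\Big(\bigwedge_{i\le2\ell}(a_i(x)\leftrightarrow a_i(y))\to x\approx y\Big)
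\]
says that each position is occupied exactly once. A model of $\s{Grid}$ determines a graph on $\{0,1\}^\ell$, in which $u,v$ are adjacent if $b$ holds at $(u,v)$ or at $(v,u)$. Define
\begin{align*}
E(x,y)&:=\exists z.\Big(b(z)\wedge\bigwedge_{i\le\ell}\big((a_i(z)\leftrightarrow a_i(x))\wedge(a_{\ell+i}(z)\leftrightarrow a_i(y))\big)\Big),\\
R_0(x,y)&:=E(x,y)\vee E(y,x)\vee\bigwedge_{i\le\ell}(a_i(x)\leftrightarrow a_i(y)),\\
R_{j+1}(x,y)&:=\exists z\forall x'\forall y'.\Big(\big((x'\approx x\wedge y'\approx z)\vee(x'\approx z\wedge y'\approx y)\big)\to R_j(x',y')\Big).
\end{align*}
Then $R_j(x,y)$ says that the rows of $x$ and $y$ are at distance at most $2^j$. So $R_\ell$ says that they are in the same component.

Write $[y]$ for the bit $a_1(y)$ and $\oplus$ for exclusive or. Define $P_j(x,y_{j+1},\dots,y_\ell,r)$, suppressing all arguments but the last, by
\begin{align*}
P_0(r):={}&[r]\leftrightarrow\exists z.\Big(R_\ell(x,z)\wedge\bigwedge_{i\le\ell}(a_i(z)\leftrightarrow[y_i])\Big),\\
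P_j(r):={}&\exists r_0\exists r_1.\Big(\big([r]\leftrightarrow([r_0]\oplus[r_1])\big)\ \wedge\\
&\quad\forall y_j\exists r'.\big(\big((\neg[y_j]\wedge r'\approx r_0)\vee([y_j]\wedge r'\approx r_1)\big)\wedge P_{j-1}(r')\big)\Big).
\end{align*}
By induction, $P_j$ says that $[r]$ is the parity of the number of vertices that lie in the component of the row of $x$ and end in the bits $[y_{j+1}]\cdots[y_\ell]$. Each step of either recursion adds a constant number of nodes. Hence
\[
\eta_\ell:=\s{Grid}\wedge\forall x\exists r.(\neg[r]\wedge P_\ell(x,r))
\]
has size $O(\ell)$. It says that the model is a grid whose graph has only components of even size. Adding edges merges components, so $\eta_\ell$ is monotone in $b$.

\emph{A protocol.} Let $\psi\in\Pos_{\{b\}}(\MEQ)$ be equivalent to $\eta_\ell$. Suppose Alice has a perfect matching $\mu$ on $\{0,1\}^\ell$ and Bob has a set $X\subseteq\{0,1\}^\ell$ of odd size. Alice interprets $b$ on the grid as the set of pairs matched by $\mu$. Bob interprets it as the set of pairs lying both inside or both outside $X$. Then $\psi$ is true for Alice and false for Bob.

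They descend through $\psi$, maintaining a subformula and an assignment that are true for Alice and false for Bob. Alice announces a true disjunct or a witness at $\vee$ and $\exists$. Bob announces a false conjunct or a counterexample at $\wedge$ and $\forall$. They never meet $\exists^\kappa$ or $\forall^\kappa$, since such formulas have a constant truth value in finite models. The literal they reach must be of the form $b(x)$. So with at most $2\ell|\psi|$ bits they find an edge of $\mu$ that \emph{crosses} $X$, that is, has exactly one endpoint in $X$.

\emph{The reduction.} Let $r=2^{\ell-2}-1$, and let Alice and Bob hold $Y,Z\subseteq\{1,\dots,r\}$. Divide the vertices into $r+1$ blocks of four, labelled $1,2,3,4$. In block $i\le r$, Alice matches $\{1,3\},\{2,4\}$ if $i\in Y$, and $\{1,2\},\{3,4\}$ otherwise; Bob puts $1,2$ into $X$ if $i\in Z$. In the last block Alice matches $\{1,2\},\{3,4\}$, and Bob puts $1$ into $X$. There are $2|Y\cap Z|+1$ crossing edges. Call the one in the last block \emph{special}.

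The players choose a public uniformly random permutation $\rho$ of the vertices and run the protocol on $(\rho\mu,\rho X)$. Let $f(\rho)$ be the preimage under $\rho$ of its output. If a permutation $g$ preserves $\mu$ and $X$, then $f(\rho g)=g^{-1}f(\rho)$. Such permutations act transitively on the crossing edges, so $f(\rho)$ is uniformly distributed among them. The players answer `disjoint' iff $f(\rho)$ is special. This is always correct if $Y\cap Z=\nada$, and otherwise errs with probability at most $1/3$. By Fact~\ref{f:disj}, $2\ell|\psi|=\Omega(2^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
Combine the remark after the theorem with Propositions~\ref{p:monoM}, \ref{p:monoE}, \ref{p:lowM} and~\ref{p:lowE}.
\end{proof}

\section{Continuity}\label{s:cont}

\begin{definition}
Write $U\le^\omega_BV$ if $U\le_BV$ and $U(b)$ is finite for all $b\in B$. A sentence is \emph{continuous in $B$} if it is monotone in $B$ and, whenever it holds in $(D,V)$, it holds in $(D,U)$ for some $U\le_B^\omega V$. The fragment $\Con_B(\LL)$ is generated by
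\[
\phi::=\psi\mid b(x)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x.\phi\mid\W x.(\phi,\psi),
\]
where $b\in B$ and $\psi\in\LL$ is $B$-free. Here $\W x.(\phi,\psi)$ abbreviates $\forall x.(\phi\vee\psi)\wedge\forall^\omega x.\psi$, and this clause is present only if $\LL=\MEQ$ with $\omega\in Q$.
\end{definition}

\begin{theorem}\label{t:cont}
There is a translation $(-)^\ominus:\LL\to\Con_B(\LL)$ such that $\phi\equiv\phi^\ominus$ iff $\phi$ is continuous in $B$. It is computable in time $2^{O(n^2)}$ for $\M$, and in time $2^{O(m)}n^{O(1)}$ for $\MEQ$. In both cases some continuous sentences require size $2^{\Omega(n)}$.
\end{theorem}

Sentences of $\Con_B(\LL)$ are continuous, by the induction of~\cite[Section 5]{CFVZ}. They are monotone, and at a conjunction one takes the union of two finite valuations. At $\W x.(\phi,\psi)$ one takes the union of the valuations needed for $\phi$ at the finitely many elements refuting $\psi$.

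For the converse we use a test for continuity. A \emph{trimming} of a model is obtained as follows: for each infinite type $S$ that meets $B$, retain a finite set of at least $k$ elements of that type, and change the type of the others to $S\setminus B$. Let $c$ be the profile of the model with respect to $Q\cup\{\omega\}$. Every trimming then has the profile
\[
c^*(S)=\begin{cases}
\min(c(S),k)&\text{if }S\cap B\ne\nada,\\
\max\big(\{c(S)\}\cup\{c(T)\mid T\setminus B=S,\ c(T)\ge\omega\}\big)&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{p:trim}
A sentence $\phi$ that is monotone in $B$ is continuous in $B$ iff every trimming of a model of $\phi$ satisfies $\phi$.
\end{proposition}

\begin{proof}
The valuation of a trimming of $(D,V)$ is $\le^\omega_BV$, which gives one direction. For the other, let $(D,U)\models\phi$ with $U\le^\omega_BV$. Choose a trimming that retains all elements of $\bigcup_{b\in B}U(b)$. It satisfies $\phi$ by monotonicity. All trimmings have the same profile, so all satisfy $\phi$.
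\end{proof}

\subsection{Continuous fragment of $\M$}

\begin{proposition}\label{p:contM}
From $\phi\in\M$ one can compute in time $2^{O(n^2)}$ a sentence $\phi^\ominus\in\Con_B(\M)$ that is equivalent to $\phi$ if $\phi$ is continuous in $B$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\chi&:=\theta\wedge\bigwedge_S(\neg p_S\vee\exists x.\tau^B_S(x))\wedge\bigwedge_{R\subseteq A\setminus B}(p_R\vee\forall x.\neg\tau^B_R(x)),\\
\phi'&:=\bigvee_{F\subseteq\Lambda\text{ contradictory}}\s{Ex}_F[\chi]\ \vee\bigvee_{T\,:\,\{T\setminus B,T\}\models\phi}\big(\s{Ex}_{\Lambda(T)}[\chi]\wedge\forall x.\tau^B_{T\setminus B}(x)\big).
\end{align*}
No propositional literal of $\chi$ is in the scope of a quantifier, and all universal subformulas are $B$-free. Hence $\phi'\in\Con_B(\M)$.

Let $\phi$ be continuous. Trimming a model with $\omega$ elements of each type in $\Sigma$ shows that
\begin{equation}\label{e:minus}
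\Sigma\models\phi\quad\text{implies}\quad\Sigma\cup\{S\setminus B\mid S\in\Sigma\}\models\phi.
\end{equation}
Let $\D$ be non-empty. If $\D\models\phi$, then $\chi$ holds in $\D$ for the set obtained from $\Sigma(\D)$ in~\eqref{e:minus}. Conversely, $\chi(\Sigma)$ implies $\Sigma\models\phi$ and $\Sigma\preceq\Sigma(\D)$, and hence $\D\models\phi$. We show that $\D\models\phi$ iff $\D\models\phi'$.

\fbox{$\Rightarrow$} Let $F$ be the set of features satisfied somewhere in $\D$. Then $\s{Ex}_F[\chi]$ holds, and we are done if $F$ is contradictory. Otherwise $F=\Lambda(T)$ for some $T$, all elements satisfy $\tau^B_{T\setminus B}$, and $\Sigma(\D)\preceq\{T\}$. By~\eqref{e:EM} and~\eqref{e:minus}, $\{T\setminus B,T\}\models\phi$. So the disjunct for $T$ is present and true.

\fbox{$\Leftarrow$} Suppose $\phi'$ holds and $\phi$ fails. By Proposition~\ref{p:elim}(2), a true disjunct is of the second kind, and some element satisfies $\tau^B_T$. All elements satisfy $\tau^B_{T\setminus B}$. Thus $\{T\setminus B,T\}\preceq\Sigma(\D)$, contradicting~\eqref{e:EM}.

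Obtain $\phi^\ominus$ from $\phi'$ by treating the empty model as in Proposition~\ref{p:monoM}.
\end{proof}

\subsection{Continuous fragment of $\MEQ$}

\begin{proposition}\label{p:contE}
From $\phi\in\MEQ$ one can compute in time $2^{O(m)}n^{O(1)}$ a sentence $\phi^\ominus\in\Con_B(\MEQ)$ that is equivalent to $\phi$ if $\phi$ is continuous in $B$.
\end{proposition}

\begin{proof}
The sentence $\s{Small}$ from Proposition~\ref{p:monoE} already lies in the fragment. We distinguish two cases.

\emph{Case $\omega\in Q$.} In $\phi^\oslash$, add to $\s{Prof}$ the conjuncts $\neg p_{S,\omega}$ for all $S$ meeting $B$. This restricts the guess to the profiles of valuations that are finite on $B$. If $\phi$ is continuous, Propositions~\ref{p:skel} and~\ref{p:dom} show that the result is still equivalent to $\phi$.

Now $p_{S,\kappa}$ is false for every $S$ meeting $B$ and every $\kappa\in Q$. So these $S$ can be deleted from each $\s{Inf}_\kappa$, which makes it $B$-free. Write $\s{Rest}$ as $\forall x.\alpha$ and the last conjunct of $\s{Inf}_\omega$ as $\forall^\omega x.\psi$. Under $\s{Prof}$, $\psi$ implies $\alpha$. We may therefore replace these two conjuncts by $\W x.(\alpha,\psi)$. The resulting sentence lies in $\Con_B(\MEQ)$.

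\emph{Case $\omega\notin Q$.} Let $N:=2k2^m$. With new bits $q_{b,i}$ for $b\in B$ and $i\le N$, let $\hat\phi$ be the $B$-free formula obtained from $\phi$ by replacing each $b(x)$ with $\bigvee_i(q_{b,i}\wedge x\approx y_i)$. Put
\[
\phi^\ominus:=\s{Small}\vee\exists\bar q\,\exists y_1\cdots y_N.\Big(\hat\phi\wedge\bigwedge_{b,i}(\neg q_{b,i}\vee b(y_i))\Big).
\]
This is in the fragment, and implies $\phi$ if $\phi$ is monotone. For the converse, let $\phi$ be continuous and $(D,V)\models\phi$. It suffices to find $U\le_BV$ with $(D,U)\models\phi$ such that at most $N$ elements have a predicate of $B$ under $U$.

Call a type \emph{large} if it meets $B$ and has at least $2k$ elements. Define $U$ by retaining $k$ elements of each large type $S$ and giving the others the type $S\setminus B$. The bound $N$ is then met.

Let $\D^+$ be obtained from $(D,V)$ by enlarging each finite large type to size $\omega$. Since $\omega\notin Q$, the profile is unchanged, so $\D^+\models\phi$. By Proposition~\ref{p:trim}, its trimmings satisfy $\phi$. We claim that they have the same profile as $(D,U)$. In both, large types have value $k$, and the other types meeting $B$ are unchanged. A type disjoint from $B$ is either unchanged in both, or receives at least $k$ elements in both. In the latter case its two cardinalities are equal or are both countable, and so give the same value. Hence $(D,U)\models\phi$.
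\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Only the lower bounds remain. The sentence $\eta_\ell$ is continuous in $b$, since it is monotone and its models are finite. As $\Con_{\{b\}}(\MEQ)\subseteq\Pos_{\{b\}}(\MEQ)$, Proposition~\ref{p:lowE} applies.

The sentence $\delta_\ell$ is continuous in $B:=A\setminus\{e\}$, as it needs only one witness for each $S_w$. Repeat the proof of Proposition~\ref{p:lowM} for $\psi\in\Con_B(\M)$, now erasing only the predicates of $B$ outside $X$. The $B$-free subformulas take $X=\nada$, and there is no case for $\forall$. Again $|\psi|\ge2^\ell$.
\end{proof}

\section{Submodels and quotients}

\begin{definition}
A \emph{submodel} of $\D$ is its restriction to a possibly empty subset of $D$. A \emph{quotient} of $\D$ is its image under a surjection that preserves types. A sentence is \emph{preserved under submodels} if its truth passes from each model to its submodels. It is \emph{invariant under quotients} if it has the same truth value in each model and its quotients. The fragment $\Univ(\LL)$ consists of the formulas without $\exists$ and $\exists^\kappa$.
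\end{definition}

\subsection{Preservation under submodels}

\begin{theorem}\label{t:univ}
There is a translation $(-)^\otimes:\LL\to\Univ(\LL)$ such that $\phi\equiv\phi^\otimes$ iff $\phi$ is preserved under submodels. It is computable in time $2^{O(n)}$ for $\M$, and in time $2^{O(n^2)}$ for $\MEQ$. In both cases some sentences with this property require size $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Universal sentences are preserved, since by induction the set of counterexamples to a universal formula can only shrink in a submodel. For the converse, we construct a sentence $\xi$ without $\forall$ and $\forall^\kappa$ such that $\neg\phi$ implies $\xi$, and every model of $\xi$ has a submodel refuting $\phi$. Then $\phi^\otimes:=\neg\xi$ is as required.\footnote{The universal translation printed in the preprint of~\cite{CFVZ} discards upper bounds on type counts: it turns $\forall x\forall y.\,x\approx y$ into a sentence with two-element models. Our proof does not rely on it.} If the empty model refutes $\phi$, take $\xi:=\top$. Assume from now on that it does not.

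For $\M$, take $\xi:=\exists y_1\cdots y_{2^m}.\neg\theta'$, where $\theta'$ is the formula of Proposition~\ref{p:thetaM} with each $p_S$ replaced by $\bigvee_i\tau_S(y_i)$. This says that a non-empty submodel with at most $2^m$ elements refutes $\phi$. If $\D$ refutes $\phi$, choosing one element of each realised type gives such a submodel.

For $\MEQ$, use $\theta$ from Proposition~\ref{p:thetaE}. Let $\xi$ be the disjunction of
\[
\exists\bar p\,\exists\bar y.\Big(\s{Prof}\wedge\s{Wit}_\nada\wedge\bigwedge_{S,\kappa}(p_{S,\kappa}\to\exists^\kappa x.\tau_S(x))\wedge\neg\theta\Big)
\]
and of the sentences $\exists x.\tau_S(x)$ for all $S$ whose one-element model refutes $\phi$. If the displayed sentence holds with $\bar p$ coding $c$, then $|S|_\D\ge c(S)$ for all $S$. So $\D$ has a submodel with profile $c$, which refutes $\phi$. The other disjuncts also provide refuting submodels. Conversely, a model refuting $\phi$ satisfies the displayed sentence, with its own profile, if it has at least two elements, and one of the other disjuncts if it has one.

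For the lower bound, $\neg\s{Full}_\ell$ is preserved under submodels. Let $\psi\in\Univ(\MEQ)$ be equivalent to it, and consider a finite model of $\s{Full}_\ell$. There $\neg\psi$ holds and all its $\exists^\kappa$-subformulas are false. Choosing at most one witness for each occurrence of $\exists$ gives a submodel of size at most $|\psi|$ that still satisfies $\neg\psi$. Hence $|\psi|\ge2^\ell$.
\end{proof}

An essential improvement of the exponent $n^2$ would have an unlikely consequence.

\begin{proposition}\label{p:clique}
Suppose that every $\ME$-sentence preserved under submodels has an equivalent in $\Univ(\ME)$ of size $2^{o(n^2)}$. Then the unsatisfiable $3$-CNFs with $r$ clauses are recognised by nondeterministic circuits of size $2^{o(r)}$.
\end{proposition}

\begin{proof}
Use the notation of Proposition~\ref{p:lowE}, and let $x<y$ be a formula of size $O(\ell)$ that compares rows lexicographically. Let $\zeta$ be the conjunction of $\s{Full}_{2\ell}$ with
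\begin{align*}
\forall x_1\cdots x_\ell\,\exists x\exists y.\Big(&\big(\neg(x<y)\wedge\textstyle\bigvee_{i<\ell}(x\approx x_i\wedge y\approx x_{i+1})\big)\ \vee\\
&\big(x<y\wedge E(x,y)\wedge\textstyle\bigvee_ix\approx x_i\wedge\bigvee_iy\approx x_i\big)\Big).
\end{align*}
It says that all positions are occupied, and that any $\ell$ distinct vertices include some $u<v$ with a $b$-element at $(u,v)$. So $\neg\zeta$ is preserved under submodels. As $\zeta$ has size $O(\ell)$, by hypothesis it has an existential equivalent of size $2^{o(\ell^2)}$.

Represent a graph on $2^\ell$ vertices on the grid, letting $b$ mark its \emph{non}-edges. Then $\zeta$ says that there is no $\ell$-clique. Guessing the witnesses and evaluating each atom by a circuit of size $2^{O(\ell)}$ gives a nondeterministic circuit of size $2^{o(\ell^2)}$ for this property.

Finally, apply the usual reduction. Split $r$ clauses into $\ell=O(\sqrt r)$ groups of at most $\ell/6$ clauses. Take as vertices the satisfying assignments of the individual groups, and join compatible assignments of different groups. There are at most $\ell2^{\ell/2}\le2^\ell$ vertices for $\ell\ge4$, and there is an $\ell$-clique iff the CNF is satisfiable. The graph, padded with isolated vertices, is computable by circuits of size $2^{O(\ell)}$.
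\end{proof}

\subsection{Invariance under quotients}

Here the classical replacement of equality by indiscernibility is enough.

\begin{theorem}\label{t:quot}
There is a polynomial-time translation $(-)^\circledast:\MEQ\to\M$, of size $O(n^2)$, such that $\phi\equiv\phi^\circledast$ iff $\phi$ is invariant under quotients.
\end{theorem}

\begin{proof}
Quotients realise the same types, so $\M$-sentences are invariant by Proposition~\ref{p:thetaM}. Obtain $\phi^\circledast$ by replacing $x\approx y$ with $\bigwedge_{a\in A}(a(x)\leftrightarrow a(y))$ and $x\not\approx y$ with its negation, and by replacing subformulas $\exists^\kappa x.\psi$ with $\bot$ and $\forall^\kappa x.\psi$ with $\top$. Let $\D^\circ$ be the finite quotient of $\D$ with one element of each realised type. An induction on formulas gives $\D\models\phi^\circledast$ iff $\D^\circ\models\phi$. For invariant $\phi$, the latter is equivalent to $\D\models\phi$.
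\end{proof}

\section{Deciding the properties}

Testing $\phi\equiv\phi^{\s p}$ would be wasteful when $\phi^{\s p}$ is exponentially long, so we argue directly. Hardness rests on the following result.

\begin{fact}[\cite{Lewis}]\label{f:lewis}
It is NEXPTIME-hard to decide whether an $\M$-sentence has a non-empty model.
\end{fact}

\begin{theorem}\label{t:dec}
Monotonicity, continuity and preservation under submodels are coNEXPTIME-complete for $\M$ and for $\MEQ$. Invariance under quotients is coNEXPTIME-complete for $\MEQ$.
\end{theorem}

\begin{proof}
Satisfiability for $\MEQ$ is in NEXPTIME: guess a profile and evaluate the formula of Proposition~\ref{p:thetaE}. Failure of three of the properties reduces to it in polynomial time.
\begin{itemize}
\item Monotonicity fails iff $\phi\wedge\neg\phi'$ is satisfiable, where $\phi'$ replaces each $b(x)$, $b\in B$, by $b(x)\vee b'(x)$ with $b'$ fresh.
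\item Preservation under submodels fails iff $\phi\wedge\neg\phi^e$ is satisfiable, where $\phi^e$ relativises $\phi$ to a fresh predicate $e$.
\item Invariance under quotients fails iff $\neg(\phi\leftrightarrow\phi^\circledast)$ is satisfiable.
\end{itemize}
By Proposition~\ref{p:trim}, continuity fails iff monotonicity fails, or there is a profile $c$ for $Q\cup\{\omega\}$ such that $\phi$ is true at $c$ and false at $c^*$. This too can be guessed and checked in exponential time.

For hardness, let $\psi\in\M$ and let $b$ be fresh. If $\psi$ has no non-empty model, then $\psi\wedge\exists x.\neg b(x)$ is unsatisfiable, and so has the first three properties, with $B=\{b\}$. Otherwise it has none of them: it has a model, and it becomes false when $b$ is made true everywhere or when all elements are removed.

Similarly, consider
\[
\psi\wedge\exists x\exists y.\Big(x\not\approx y\wedge\bigwedge_{a\in A}(a(x)\leftrightarrow a(y))\Big).
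\]
If $\psi$ has no non-empty model, this is invariant under quotients. Otherwise it holds in a model $\D$ with two elements of each realised type, and fails in $\D^\circ$. Fact~\ref{f:lewis} completes the proof.
\end{proof}

Theorem~\ref{t:main} is the combination of Theorems~\ref{t:mono}, \ref{t:cont}, \ref{t:univ}, \ref{t:quot} and~\ref{t:dec}.

\end{document}
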